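\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Power loss for $C^k$ convex variants of Stein's conjecture]{A short proof of power loss for $C^k$ convex variants of Stein's weighted $L^2$ conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Zhang showed that Stein's conjectured weighted $L^2$ inequality fails by a factor $R^{\frac{n-1}{n-1+k}-\eps}$ when the ball in $\R^n$ is replaced by a suitable convex body with $C^k$ boundary. We give a short, self-contained proof. The weight sits on a random generalized arithmetic progression, which is analyzed by a union bound and Chebyshev's inequality, and the multiplier is evaluated pointwise by dominated convergence. One positively curved body works for every $\eps$ and all large $R$.
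\end{abstract}
\maketitle

\section{Introduction}

The ball multiplier is unbounded on $L^p(\R^n)$ whenever $n\geq2$ and $p\neq2$, by a theorem of Fefferman \cite{Fef71} whose proof uses Kakeya sets. In 1979 Stein raised the possibility that averages along lines account for all of its bad behavior, in the sense of a weighted $L^2$ inequality. For a compact set $K\subset\R^n$ and a continuous weight $w\geq0$, write
\[
\widehat{S_Kf}=1_K\hat f,\qquad
\M w(x)=\sup_{r>0,\ |\omega|=1}\frac1{2r}\int_{-r}^r w(x-t\omega)\dd t .
\]

\begin{conjecture}[Endpoint case of {\cite[Problem 5(c)]{Ste79}}; false, see \cite{Zha26}]\label{conj}
When $K$ is the unit disc in the plane, all $f$ and $w$ satisfy
\begin{equation}\label{stein}
\int|S_Kf|^2w\lesssim\int|f|^2\M w .
\end{equation}
\end{conjecture}

Zhang \cite{Zha26} proved that for some $C^k$ convex bodies, \eqref{stein} fails by a power of the scale. The purpose of this paper is to give an elementary proof of that theorem, in the following form.

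\begin{theorem}[cf.\ {\cite[Theorem 1.2]{Zha26}}]\label{main}
Let $n\geq2$ and $k\geq2$ be integers, and put $\alpha=\frac{n-1}{n-1+k}$. There is a compact convex body $K\subset\R^n$, whose boundary is $C^k$ with positive principal curvatures, having the following property. For every $\eps>0$ and every $R\geq R_0(n,k,\eps)$ there are nonzero smooth functions $f$ and $w\geq0$, supported in $B_R$, such that
\begin{equation}\label{loss}
\int_{\R^n}|S_Kf|^2w\geq R^{\alpha-\eps}\int_{\R^n}|f|^2\M w .
\end{equation}
In particular \eqref{stein} is false for $K$.
\end{theorem}

The statement in \cite{Zha26} allows $K$ to depend on $\eps$. Here it does not.

\subsection{Ideas behind the proof}

The overall design of the example comes from earlier work. Cairo and Zhang \cite{CZ25} introduced random progressions of high rank into this subject. They bent a hypersurface through one special point in each of many thin boxes, and did so at a sequence of scales; this is where the exponent $\alpha$ comes from. Zhang \cite{Zha26} confined the frequencies to a small cap and, following Fefferman, separated the supports of $f$ and $w$ so that only long segments contribute to $\M w$. We keep all of this, and make two changes that remove the technical parts.

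First, we put the progression in physical space and choose its generators independently. The weight is just a sum of bumps at its points, so bounding line integrals means counting points in tubes. If a tube contains many of the points, then many of their coefficient vectors are linearly independent. The corresponding points are independent random variables on a torus, and a union bound applies. This argument is borrowed from coding theory: it is how Zyablov and Pinsker \cite{ZP81} showed that random linear codes are list decodable (see also \cite{GHK10}). The frequencies are taken from a shifted Bohr set of the generators. Membership in that set is pairwise independent, as in universal hashing \cite{CW79}, so it meets most of the boxes. A second moment argument was used for the same purpose by Fenves \cite{Fen26}.

Second, we compute $S_Kf$ pointwise. Under magnification at a boundary point, $K$ becomes a half-space, and the half-space multiplier sends a nonnegative bump to a function that is explicit away from the bump. This observation goes back to \cite{Fef71}, and a version with a single frequency gives the logarithmic bound in \cite[Appendix A]{Zha26}. We apply it to all our frequencies at once. Their main terms are in phase on $\supp w$, so the errors can be summed by the triangle inequality.

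\subsection{Historical background}

The counterpart of Conjecture \ref{conj} for extension operators is closely tied to the Mizohata--Takeuchi conjecture, which Cairo \cite{Cai25} disproved with a logarithmic loss. Cairo and Zhang \cite{CZ25} obtained the loss $R^{\alpha-\eps}$ in that conjecture for a dense set of $C^k$ hypersurfaces, by developing incidence estimates between lattices and randomly rotated convex bodies in high dimensions. For $k=2$ their exponent matches the upper bound of Carbery, Iliopoulou and Wang \cite{CIW24}. Fenves \cite{Fen26} gave a second proof with a sharper error term. It uses random unimodular lattices, the moment formulas of Siegel and Rogers, Minkowski's second theorem and cusp volume estimates. More recently, Cairo, Fenves, Kova\v{c}, Oliveira, Zakharov and Zhang \cite{CFKOZZ26} used towers of number fields to obtain a power loss for every curved $C^{2,\beta}$ hypersurface, including the sphere. Their exponent is small, whereas $\alpha\geq\frac13$ when $k=2$.

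Those papers concern the extension operator. The only earlier proof that we know of the loss $R^{\alpha-\eps}$ for $S_K$ is Zhang's. It imports the construction of \cite{CZ25}, adds a separation property, and passes to the multiplier of a thin shell. The left side of \eqref{loss} is then handled by comparing the $L^2$ norms of two multiple convolutions. The proof below needs none of these steps and no geometry of numbers. It quotes no result from the papers above, and uses only textbook probability and Fourier analysis.

\subsection{Organization of the paper}

Section \ref{outline} proves the one lemma that we need and outlines its use. Section \ref{proofsec} proves Theorem \ref{main}. Section \ref{variants} applies the same example to some variants of \eqref{stein}.

Throughout, $e(t)=e^{2\pi \mathrm{i}t}$ and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\dd x$. Balls $B_r(x)$ are closed, $B_r=B_r(0)$, and $\nu=(0,\dots,0,1)\in\R^n$. Implied constants depend only on $n$ and $k$, and $o(1)$ refers to the limit $j\to\infty$, where $j$ indexes the scales.

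\section{A counting lemma and an outline of the proof of Theorem \ref{main}}\label{outline}

\subsection{A random construction}

\begin{lemma}\label{lem}
There are numbers $R_j=2^{(1+o(1))j^3}$ and $\delta_j=R_j^{-\frac1{n-1+k}+o(1)}$ with the following property. For every large $j$ there are points $(x_a)_{a\in A_j}$ in $B_{R_j-1}$, not necessarily distinct, and a $3\delta_j$-separated set $D_j\subset\R^n$, such that:
\begin{enumerate}[(i)]
\item $|A_j|=R_j^{n-1+o(1)}$, and each line is within distance $1$ of $x_a$ for at most $M_j=R_j^{o(1)}$ indices $a$;
\item $|D_j|=R_j^{\alpha+o(1)}$, and each $\xi\in D_j$ satisfies $\big||\xi|-1\big|\leq\delta_j^k/j$ and $5^{-j}\leq|\xi-\nu|\leq4\cdot5^{-j}$;
\item $\big|\sum_{\xi\in D_j}e(\xi\cdot x_a)\big|\geq\frac12|D_j|$ for every $a\in A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following standard fact twice.
\begin{itemize}
\item[$(*)$] Let $V$ be an $m\times d$ matrix with independent entries uniform in $[0,1]$, and let $v_1,\dots,v_r\in\Z^d$ be linearly independent. Then $Vv_1,\dots,Vv_r$, taken modulo $\Z^m$, are independent and uniform in $\R^m/\Z^m$.
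\end{itemize}
Indeed, if $h_1,\dots,h_r\in\Z^m$ are not all zero, then $W=\sum_ih_iv_i^{\mathsf T}$ is a nonzero integer matrix, so $\E\, e(\sum_ih_i\cdot Vv_i)=\prod_{s,t}\E\, e(W_{st}V_{st})=0$. The joint law therefore has the same Fourier coefficients as Haar measure.

Set
\[
L=2^{j^3},\qquad N=j^2,\qquad q=2^{(n-1)j-1},\qquad R_j=nNqL,\qquad \delta=\delta_j=(N^{2N}/L)^{\frac1{n-1+k}}.
\]
Then $q^N=2^{-N}L^{n-1}$, while $5^j$, $q^j$ and $N^N$ are all $L^{o(1)}$. In particular $R_j=L^{1+o(1)}$, and $\delta_j$ has the stated size. Let $U$ be an $n\times N$ matrix and $b\in\R^N$ a vector, with all entries independent and uniform in $[0,1]$. Define
\[
A_j=\{1,\dots,q\}^N,\qquad x_a=LUa .
\]
We have $|A_j|=L^{n-1+o(1)}$ and $|x_a|\leq\sqrt n\,NqL\leq R_j-1$. We show that the rest of the lemma can be satisfied with probability $1-o(1)$.

\smallskip
\emph{Lines.} Call the $n$-neighborhood of a segment with endpoints in $\Z^n\cap B_{2R_j}$ a \emph{tube}. There are $O(R_j^{2n})$ tubes, each of volume at most $CR_j$. The points of $B_{R_j-1}$ within distance $1$ of a line $\ell$ all lie in one tube, obtained by rounding the endpoints of the chord $\ell\cap B_{R_j}$.

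Let $r=6nj$ and $M_j=q^r=L^{o(1)}$. Suppose that a tube $T$ contains $x_a$ for more than $q^r$ indices $a$. A subspace of $\R^N$ of dimension $d$ contains at most $q^d$ elements of $A_j$, since some $d$ coordinates determine its points. So $r$ of these indices are linearly independent. The image of $L^{-1}T$ in $\R^n/\Z^n$ has measure at most $CR_jL^{-n}$. By $(*)$ and a union bound over linearly independent $r$-tuples in $A_j$, the probability of this event is at most
\[
\big(q^N\cdot CR_jL^{-n}\big)^r=\big(CnNq\,2^{-N}\big)^r\leq2^{-Nr/2}=L^{-3n}
\]
for large $j$. Summing over the $O(R_j^{2n})$ tubes, we find that (i) holds with probability $1-o(1)$.

\smallskip
\emph{Frequencies.} Call $\xi\in L^{-1}\Z^n$ \emph{resonant} if
\[
LU^{\mathsf T}\xi+b\in\Big[0,\frac1{6Nq}\Big]^N+\Z^N .
\]
Taking the inner product with $a\in A_j$ gives $\xi\cdot x_a+a\cdot b\in[0,\frac16]+\Z$, so $e(a\cdot b)e(\xi\cdot x_a)$ has real part at least $\frac12$. Hence every finite set of resonant points satisfies (iii). Now apply $(*)$ to the matrix $(U^{\mathsf T}\ b)$ and the integer vectors $(L\xi,1)$, any two of which are linearly independent. It shows that the events ``$\xi$ is resonant'' are pairwise independent, each of probability $(6Nq)^{-N}=(3N)^{-N}L^{1-n}$.

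Let $Z$ be a maximal $5\delta$-separated subset of $\{z:|z|=1,\ 2\cdot5^{-j}\leq|z-\nu|\leq3\cdot5^{-j}\}$. Then $(5^j\delta)^{1-n}\lesssim|Z|\lesssim\delta^{1-n}$, so $|Z|=L^{\alpha+o(1)}$. For $z\in Z$ consider the curved box
\[
Q_z=\big\{\xi\in B_\delta(z):\big||\xi|-1\big|\leq\delta^k/j\big\}.
\]
Since $L\delta^k/j\to\infty$, rounding to the grid $L^{-1}\Z^n$ maps the box of half the radius and half the thickness into $Q_z$. So $Q_z$ contains $\gtrsim L^n\delta^{n-1+k}/j=L^{n-1}N^{2N}/j$ grid points, and the number of resonant points in it has mean
\[
\mu_z\gtrsim (N/3)^N/j\longrightarrow\infty .
\]
By pairwise independence the variance is at most $\mu_z$. By Chebyshev's inequality, $Q_z$ has no resonant point with probability at most $1/\mu_z=o(1)$, uniformly in $z$. By Markov's inequality, with probability $1-o(1)$ at least half of the boxes contain a resonant point.

Fix $U$ and $b$ for which this and (i) both hold, and form $D_j$ by choosing one resonant point in each box that has one. This set is $3\delta$-separated and satisfies (iii). It satisfies (ii) because $\delta\leq5^{-j}$ for large $j$.
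\end{proof}

\subsection{Outline of the proof of Theorem \ref{main}}

Property (ii) allows a small $C^k$ perturbation of the unit sphere to pass through all the sets $D_j$. At scale $R_j$ we take $w$ to be a sum of bumps at the points $x_a$, and $f$ to be the exponential sum in (iii), cut off to a ball at distance $R_j$ from $B_{R_j}$ in the direction $\nu$. By (i), $\M w$ is at most about $R_j^{-1}$ on that ball, so $\int|f|^2\M w$ is at most about $R_j^{n-1}|D_j|$. The operator $S_K$ spreads $f$ along the direction $\nu$, and the same exponential sum reappears on $B_{R_j}$. By (iii), $\int|S_Kf|^2w$ is then about $R_j^{n-1}|D_j|^2$. We gain the factor $|D_j|=R_j^{\alpha+o(1)}$.

\section{Proof of Theorem \ref{main}}\label{proofsec}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a smooth function $\phi$ on $\R^n$ with $1_{B_{1/2}}\leq\phi\leq1_{B_1}$. Apply Lemma \ref{lem} for each $j\geq j_0$, where $j_0=j_0(n,k)$ is large.

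\smallskip
\emph{The body.} Define
\[
F(\eta)=|\eta|^2+\sum_{j\geq j_0}\sum_{\xi\in D_j}(1-|\xi|^2)\,\phi\Big(\frac{\eta-\xi}{\delta_j}\Big),\qquad K=\{F\leq1\}.
\]
We may assume that $\delta_j\leq5^{-j-2}$ for $j\geq j_0$. By (ii) and the separation of $D_j$, the balls $B_{\delta_j}(\xi)$ with $j\geq j_0$ and $\xi\in D_j$ are then pairwise disjoint subsets of $B_{1/2}(\nu)\setminus\{\nu\}$. Again by (ii), each summand with index $j$ has $C^k$ norm $O(1/j)$. Since the supports are disjoint, the series converges in $C^k$ and its sum has $C^k$ norm $O(1/j_0)$.

As $k\geq2$, it follows that $\nabla^2F\geq I$ when $j_0$ is large. Also $F(\eta)=|\eta|^2$ outside $B_{1/2}(\nu)$, so the only critical point of $F$ is the origin. Thus $K\subset B_2$ is a compact convex body with $0$ in its interior, and $\partial K=\{F=1\}$ is $C^k$ with positive principal curvatures. By construction,
\begin{equation}\label{F}
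F=1\ \text{ on every }D_j,\qquad F(\nu)=1,\qquad\nabla F(\nu)=2\nu .
\end{equation}

\smallskip
\emph{The function and the weight.} Let $\psi(y)=\phi\big(\frac{y-5\nu}3\big)$ and put
\[
P_j(x)=\sum_{\xi\in D_j}e(\xi\cdot x),\qquad f_j(x)=\psi(x/R_j)P_j(x),\qquad w_j(x)=\sum_{a\in A_j}\phi\big(100(x-x_a)\big).
\]
Then $\supp w_j\subset B_{R_j}$ and $\supp f_j\subset\{2R_j\leq|x|\leq8R_j\}$. Since $|\nabla P_j|\leq4\pi|D_j|$, property (iii) gives
\begin{equation}\label{P}
|P_j|\geq\tfrac14|D_j|\quad\text{on }\supp w_j .
\end{equation}

\smallskip
\emph{The right side.} By (i), the integral of $w_j$ over any line is at most $M_j$. A segment centered in $\supp f_j$ can meet $\supp w_j$ only if its half-length is at least $R_j$. Hence
\begin{equation}\label{max}
\M w_j\leq M_j/R_j\quad\text{on }\supp f_j .
\end{equation}
For large $j$ we have $(R_j\delta_j)^2\geq R_j\geq|D_j|$. The separation of $D_j$ and the decay of $\widehat{\psi^2}$ therefore give
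\[
\|f_j\|_2^2=R_j^n\sum_{\xi,\xi'\in D_j}\widehat{\psi^2}\big(R_j(\xi'-\xi)\big)
\lesssim R_j^n\Big(|D_j|+\frac{|D_j|^2}{(R_j\delta_j)^2}\Big)\lesssim R_j^n|D_j|,
\]
and so
\begin{equation}\label{rhs}
\int|f_j|^2\M w_j\leq R_j^{n-1+o(1)}|D_j| .
\end{equation}

\smallskip
\emph{The left side.} Fourier inversion gives
\begin{equation}\label{inversion}
S_Kf_j(x)=\sum_{\xi\in D_j}e(\xi\cdot x)\int1_K(\xi+\eta/R_j)\,\hat\psi(\eta)\,e(\eta\cdot x/R_j)\dd\eta .
\end{equation}
We claim that
\begin{equation}\label{halfspace}
\max_{\xi\in D_j}\int\big|1_K(\xi+\eta/R_j)-1_{\{\eta_n<0\}}\big|\,|\hat\psi(\eta)|\dd\eta=o(1).
\end{equation}
Let $\xi_j\in D_j$ attain the maximum. Then $\xi_j\to\nu$ by (ii). For fixed $\eta$, the mean value theorem, the continuity of $\nabla F$ and \eqref{F} show that $R_j\big(F(\xi_j+\eta/R_j)-1\big)\to2\eta_n$. So the integrand tends to zero whenever $\eta_n\neq0$, and \eqref{halfspace} follows by dominated convergence. Consequently, uniformly in $x$,
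\begin{equation}\label{pointwise}
S_Kf_j(x)=P_j(x)H(x/R_j)+o(|D_j|),\qquad\text{where } H(y)=\int_{\eta_n<0}\hat\psi(\eta)e(\eta\cdot y)\dd\eta .
\end{equation}

Here $H=\frac12(\psi-\mathrm{i}\mathcal H\psi)$, where $\mathcal H$ is the Hilbert transform in the last variable. Let $y=(y',y_n)\in B_1$. The function $t\mapsto\psi(y',t)$ is nonnegative, vanishes for $t\leq2$, and equals $1$ for $4\leq t\leq6$. Therefore
\[
|H(y)|=\frac1{2\pi}\int_2^\infty\frac{\psi(y',t)}{t-y_n}\dd t\geq\frac1{7\pi}.
\]
By \eqref{P} and \eqref{pointwise}, for large $j$ we have $|S_Kf_j|\gtrsim|D_j|$ on $\supp w_j$. Since $\int w_j\gtrsim|A_j|$, we obtain
\begin{equation}\label{lhs}
\int|S_Kf_j|^2w_j\geq R_j^{n-1+o(1)}|D_j|^2 .
\end{equation}

\smallskip
\emph{Conclusion.} By \eqref{rhs}, \eqref{lhs} and (ii),
\[
\int|S_Kf_j|^2w_j\geq R_j^{\alpha+o(1)}\int|f_j|^2\M w_j .
\]
Given a large $R$, take the largest $j$ with $8R_j\leq R$. Then $f_j$ and $w_j$ are supported in $B_R$. Moreover $R<8R_{j+1}=R_j^{1+o(1)}$, because $(j+1)^3/j^3\to1$. This proves \eqref{loss} for all $R\geq R_0(n,k,\eps)$.
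\end{proof}

\section{Some variants from the same example}\label{variants}

It is noted in \cite[Section 4]{Zha26} that the failure of \eqref{stein} persists for Bochner--Riesz means of order less than $\alpha/2$, and also when $\M w$ is enlarged to $(\M w^s)^{1/s}$ with $s$ close to $1$. The pointwise computation above gives both statements, with an explicit range of $s$. Let $K$ be the body of Section \ref{proofsec} and let $\rho$ be its Minkowski functional. For $\lambda>0$ let $S_K^\lambda$ be the operator with multiplier $m_\lambda=(1-\rho^2)_+^\lambda$, and let $S^0_K=S_K$.

\begin{theorem}
Fix $\lambda\geq0$, $s\geq1$ and $\eps>0$. For all sufficiently large $R$, the functions $f$ and $w$ constructed for Theorem \ref{main} satisfy
\[
\int|S_K^\lambda f|^2w\geq R^{\alpha-2\lambda-(1-\frac1s)-\eps}\int|f|^2(\M w^s)^{1/s}.
\]
In particular, for $\lambda=0$ there is a power loss whenever $s<1+\frac{n-1}k$.
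\end{theorem}

\begin{proof}
Constants may now depend on $\lambda$ and $s$. By Lemma \ref{lem}(i) we have $w_j\leq M_j$. So \eqref{max} gives $(\M w_j^s)^{1/s}\leq M_jR_j^{-1/s}$ on $\supp f_j$, and the bound \eqref{rhs} is multiplied by $R_j^{1-1/s}$.

Let $\lambda>0$. The function $\rho$ is Lipschitz, is $C^1$ away from the origin, equals $1$ on $D_j$, and has $\nabla\rho(\nu)=\nu$. So for any choice of $\xi_j\in D_j$, the functions $R_j^\lambda m_\lambda(\xi_j+\eta/R_j)$ are $O(|\eta|^\lambda)$ and converge pointwise to $(-2\eta_n)_+^\lambda$. The proof of \eqref{pointwise} now gives
\[
R_j^\lambda S_K^\lambda f_j(x)=P_j(x)H_\lambda(x/R_j)+o(|D_j|),\qquad\text{where }\widehat{H_\lambda}(\eta)=(-2\eta_n)_+^\lambda\hat\psi(\eta).
\]
Away from $u=0$, the inverse Fourier transform of $(-\sigma)_+^\lambda$ on $\R$ is $\Gamma(1+\lambda)(2\pi \mathrm{i}u)^{-1-\lambda}$. Hence for $y\in B_1$ and some $c_\lambda>0$,
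\[
|H_\lambda(y)|=c_\lambda\int_2^\infty\frac{\psi(y',t)}{(t-y_n)^{1+\lambda}}\dd t\gtrsim1 .
\]
So the bound \eqref{lhs} is multiplied by $R_j^{-2\lambda}$, and we conclude as before.
\end{proof}

\begin{remark}
The example also recovers, for the hypersurface $\partial K$, the Mizohata--Takeuchi loss of \cite{CZ25}. Let $\sigma$ be surface measure on $\partial K$, let $\theta_\xi=\partial K\cap B_{1/(100R_j)}(\xi)$, and let $g=\sum_{\xi\in D_j}\sigma(\theta_\xi)^{-1}1_{\theta_\xi}$. Then $\|g\|_{L^2(\sigma)}^2\lesssim R_j^{n-1}|D_j|$, and $|(g\sigma)^\vee-P_j|\leq\frac18|D_j|$ on $B_{R_j}$. By \eqref{P} and Lemma \ref{lem},
\[
\int|(g\sigma)^\vee|^2w_j\geq R_j^{\alpha+o(1)}\,\|g\|_{L^2(\sigma)}^2\,\sup_{\ell\text{ a line}}\int_\ell w_j .
\]
\end{remark}

\end{document}
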